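\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\piinv}{\pi^{-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cores of transition classes over recurrent points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allahbakhshi, Hong and Jung proved that, for a factor code on an irreducible shift of finite type, the transition classes over a right transitive point are mutually separated and each contains a right transitive point. We remove irreducibility, weaken transitivity to recurrence, and replace factor codes by a family of maps that includes every factor map from a Smale space onto an expansive system. Each class has a nonempty compact core, the cores are uniformly separated, and a residual set of points of each core is right transitive in a maximal transitive piece. Over a doubly recurrent point, the classes themselves are separated exactly when they equal their cores. For factor codes we also determine which classes over a generic point in the support of an ergodic measure contain generic points of a given lift, and we compute the Bowen entropy of the set of such points.
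\end{abstract}
\maketitle

\section{Introduction}

Let $\pi$ be a factor code from a shift of finite type $X$ onto a sofic shift $Y$. The fibers of $\pi$ may be uncountable, but Allahbakhshi and Quas \cite{AQ} found that each of them splits into finitely many \emph{transition classes}. The least number of classes in a fiber is the \emph{class degree} $c_\pi$. When $X$ is irreducible and $y\in Y$ is right transitive, the classes over $y$ behave like the points in a typical fiber of a finite-to-one code:
\begin{enumerate}
\item There are exactly $c_\pi$ of them \cite{AQ}.
\item Each contains a right transitive point \cite[Theorem 3.4]{AHJ}.
\item They are mutually separated, so none has a transition to another \cite[Theorem 4.4 and Corollary 4.7]{AHJ}.
\end{enumerate}

Properties (2) and (3) are the main results of Allahbakhshi, Hong and Jung, and much of the later theory rests on them. Yoo \cite{YooDec} used (3) to write $\pi$ as a code of class degree one followed by a finite-to-one code; see also \cite{AHQ}. The codes on irreducible shifts of finite type for which separation holds in every fiber were characterized in \cite{AHJ2}.

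Less is known when the hypotheses are relaxed. Property (3) can fail if $X$ is reducible or if $y$ is not right transitive \cite[Example 4.8]{AHJ}. The number of classes over a recurrent point was computed in \cite{AQ}. For ergodic measures without full support, almost everywhere counterparts of some results of \cite{AHJ} were obtained in \cite{AAY,YooMult}. Over a periodic point, Hong \cite{Hong} studied the part of a class that remains when transient blocks are deleted. Outside symbolic dynamics, Fisher \cite{Fis} studied the fibers of finite-to-one maps from Smale spaces onto finitely presented systems.

In this paper we prove a structure theorem that needs neither irreducibility, nor transitivity of $y$, nor a symbolic setting. It applies to \emph{factor maps of finite type}, by which we mean factor maps between compact metric systems that are expansive and have shadowing along fibers (Definition \ref{defn:ft}). Every factor code on a shift of finite type is such a map. So is every factor map from an Anosov diffeomorphism, or from any Smale space, onto an expansive system.

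Let $y$ be any right recurrent point. We define the \emph{core} of a class over $y$ to be its intersection with the nonwandering set of $\piinv(\omega(y))$, and we prove the following (Theorems \ref{thm:count}, \ref{thm:transitive} and \ref{thm:separation}):
\begin{enumerate}
\item[(1$'$)] The classes over $y$, ordered by transitions, form a finite partially ordered set whose isomorphism type depends only on $\omega(y)$.
\item[(2$'$)] Each core lies in a unique maximal transitive subsystem of $\piinv(\omega(y))$. The right transitive points of that subsystem form a dense $G_\delta$ subset of the core.
\item[(3$'$)] The cores are nonempty and compact, and they are separated at all times by a constant that depends only on $\pi$. Every point of a class is right asymptotic to a point of its core.
\end{enumerate}
If $X$ is transitive and $y$ is right transitive, every class equals its core. So (1)--(3) are special cases, and they now hold for expansive factors of transitive Smale spaces. If $Y$ is a point, we recover Smale's spectral decomposition \cite{Sma,AH}. The passage to cores is forced: over a doubly recurrent point, property (3) holds if and only if every class equals its core (Theorem \ref{thm:converse}).

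We also strengthen (2) in its original setting. As a measure-theoretic form of (2), it was asked in \cite[Question 6.6]{AHJ} whether each class over a right transitive $\nu$-generic point contains a generic point for a measure of relative maximal entropy. Yoo \cite{YooMult} observed that this can fail, and proved a modified statement for $\nu$-almost every point. We treat \emph{every} generic point in the support of $\nu$ and \emph{every} invariant lift $\mu$ of $\nu$. We give a necessary and sufficient condition for a class to contain $\mu$-generic points, and show that these points then have Bowen entropy $h(\mu)-h(\nu)$ (Theorem \ref{thm:generic}). This identifies the fully supported $\nu$ for which the question, as posed, has a positive answer. They include all equilibrium states of H\"older functions (Corollary \ref{cor:question}).

The proofs of (1$'$)--(3$'$) do not use (1)--(3). In place of minimal transition blocks we use an idempotent in a finite monoid of relations. The resulting lemmas hold for arbitrary labeled graphs, and so can be applied to codings of arbitrary systems by open covers.

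\section{Background}

This section fixes terminology and extends the notion of transition to compact metric systems. For shift spaces we follow \cite{LM}.

A \emph{system} is a nonempty compact metric space with a homeomorphism. We write $d$ for every metric and $T$ for every homeomorphism, including the shift. A \emph{subsystem} is a nonempty closed set $Z$ with $TZ=Z$, and a \emph{factor map} is a continuous surjection commuting with $T$. As in \cite{AHJ}, a \emph{factor triple} $(X,Y,\pi)$ is a factor map from a shift of finite type onto a subshift. It is \emph{irreducible} if $X$ is.

Let $\omega(x)$ be the set of limit points of $T^nx$ as $n\to+\infty$. A point $x\in X$ is \emph{right recurrent} if $x\in\omega(x)$, and \emph{right transitive} if $\omega(x)=X$. It is \emph{doubly recurrent} if it is right recurrent for both $T$ and $T^{-1}$. A system is \emph{transitive} if it has a right transitive point. Points $x,x'$ are \emph{right} (resp.\ \emph{left}) \emph{asymptotic} if $d(T^nx,T^nx')\to0$ as $n\to+\infty$ (resp.\ $n\to-\infty$).

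The \emph{nonwandering set} $\Omega(X)$ consists of the points all of whose neighborhoods $O$ satisfy $O\cap T^{-n}O\ne\emptyset$ for arbitrarily large $n$. It is closed, contains every set $\omega(x)$, and is the same for $T$ and $T^{-1}$.

\begin{defn}\label{defn:ft}
Let $\pi:X\to Y$ be a factor map. A \emph{$\delta$-chain over} $y\in Y$ is a sequence $(p_i)_{i\in\Z}$ in $X$ with
\[
d(Tp_i,p_{i+1})<\delta\quad\text{and}\quad d(\pi p_i,T^iy)<\delta\qquad\text{for all }i.
\]
A point $z$ \emph{$\eps$-traces} the chain if $d(T^iz,p_i)\le\eps$ for all $i$. We say that $\pi$ is \emph{of finite type} if the following hold.
\begin{enumerate}
\item[(E)] There is $c>0$ such that $x=x'$ whenever $\pi x=\pi x'$ and $d(T^ix,T^ix')\le c$ for all $i$.
\item[(S)] For each $\eps>0$ there is $\delta>0$ such that, for every $y\in Y$, each $\delta$-chain over $y$ is $\eps$-traced by a point of $\piinv(y)$.
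\end{enumerate}
\end{defn}

The letter $c$ will always denote the constant in (E). When $Y$ is a point, (E) says that $X$ is \emph{expansive} and (S) that $X$ has \emph{shadowing}. Smale spaces have both properties. They include shifts of finite type, Anosov diffeomorphisms and basic sets of Axiom A diffeomorphisms \cite{Rue,AH}.

\begin{lem}\label{lem:examples}
Let $\pi:X\to Y$ be a factor map.
\begin{enumerate}
\item If $X$ is expansive with shadowing and $Y$ is expansive, then $\pi$ is of finite type.
\item If $\pi$ is of finite type and $Y'$ is a subsystem of $Y$, then $\piinv(Y')\to Y'$ is of finite type, with the same constants.
\end{enumerate}
\end{lem}
\begin{proof}
Only (S) in part (1) needs an argument. Let $c'$ be an expansivity constant for $Y$. We may take $\eps$ so small that $d(p,q)\le\eps$ implies $d(\pi p,\pi q)\le c'/2$. By shadowing, there is $\delta\le c'/2$ such that any $\delta$-chain over any $y$ is $\eps$-traced by some $z\in X$. Then $d(T^i\pi z,T^iy)\le c'$ for all $i$, so $\pi z=y$.
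\end{proof}

For subshifts, the next definition reduces to that of \cite{AQ}.

\begin{defn}
Let $\pi x=\pi x'=y$. There is a \emph{transition} $x\to x'$ if, for all $\eps>0$ and $m\in\Z$, some $z\in\piinv(y)$ is right asymptotic to $x'$ and satisfies $d(T^iz,T^ix)\le\eps$ for all $i\le m$. We write $x\sim x'$ if $x\to x'$ and $x'\to x$.

For $m<n$, a \emph{$\delta$-bridge from $x$ to $x'$ on $[m,n]$} is a $\delta$-chain $(p_i)$ over $y$ with $p_i=T^ix$ for $i\le m$ and $p_i=T^ix'$ for $i\ge n$.
\end{defn}

A bridge on $[m,n]$ is also a bridge on any larger interval. Being a bridge amounts to finitely many strict inequalities, so bridges are \emph{stable}: the points $p_{m+1},\dots,p_{n-1}$ also give a $\delta$-bridge for every pair with a common image that is close enough to $(x,x')$.

\begin{lem}\label{lem:basic}
Let $\pi$ be of finite type and let $\pi x=\pi x'$.
\begin{enumerate}
\item If $d(T^ix,T^ix')\le c$ for all large $i$, then $x$ and $x'$ are right asymptotic. The same holds on the left.
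\item $x\to x'$ if and only if, for all $\delta>0$ and $m$, there is a $\delta$-bridge from $x$ to $x'$ on some interval $[m,n]$.
\item The relation $\to$ is reflexive and transitive. If $\liminf_{i\to+\infty}d(T^ix,T^ix')=0$, then $x\sim x'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (E), every limit point of $(T^ix,T^ix')$ as $i\to+\infty$ lies on the diagonal.

(2) Suppose $x\to x'$, and take the point $z$ given by the definition for $\delta/2$ and $m+1$. For large $n$, setting $p_i=T^iz$ for $m<i<n$ gives a bridge. Conversely, let $\eps\le c$. A point of the fiber that $\eps$-traces a bridge on $[m,n]$ is $\eps$-close to $x$ up to time $m$, and is right asymptotic to $x'$ by (1).

(3) Use (2). Bridges on successive intervals can be concatenated, and if $d(T^nx,T^nx')<\delta$, then changing orbits at time $n$ gives a $\delta$-bridge in either direction.
\end{proof}

Thus $\sim$ is an equivalence relation. Its classes in $\piinv(y)$ are the \emph{transition classes} over $y$. They form a set $\C(y)$, partially ordered by $\to$.

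\begin{lem}\label{lem:omega}
Let $\pi$ be of finite type, $x\in\Omega(X)$ and $\pi z=\pi x$. If $z$ is left asymptotic to $x$ and $z\to x$, then $z\in\Omega(X)$.
\end{lem}
\begin{proof}
Suppose first that $z$ is also right asymptotic to $x$. Given $\eps$, take $\delta$ from (S), and take $N\ge1$ with $d(T^{\pm N}z,T^{\pm N}x)<\delta/2$. There are $p\in X$ and $n>2N$ with $p$ and $T^np$ so close to $x$ that, for $|i|\le N$, both $T^ip$ and $T^{n+i}p$ are less than $\delta/2$ from $T^ix$, and their images are less than $\delta$ from $T^i\pi x$. In the orbit of $p$, replace the entries at times $i$ and $n+i$ by $T^iz$, for $-N\le i<N$. The result is a $\delta$-chain over $\pi p$. A point that $\eps$-traces it is within $\eps$ of $z$ at times $0$ and $n$. As $n$ can be arbitrarily large, $z\in\Omega(X)$.

In general, the transition $z\to x$ and Lemma \ref{lem:basic}(1) show that $z$ is a limit of points of the fiber that are both left and right asymptotic to $x$. Since $\Omega(X)$ is closed, it contains $z$.
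\end{proof}

\begin{defn}
Let $\pi$ be of finite type and let $y\in Y$ be right recurrent. Put $\Omega_y=\Omega\bigl(\piinv(\omega(y))\bigr)$. The \emph{core} of $C\in\C(y)$ is $K(C)=C\cap\Omega_y$.
\end{defn}

By Lemma \ref{lem:examples}(2), in proofs about such a point we may replace $Y$ by $\omega(y)$ and $X$ by its preimage. This changes neither the fiber, nor the transitions, nor the constants. Afterwards $y$ is right transitive and $\Omega_y=\Omega(X)$, although $X$ need not be transitive.

\section{Returning paths in a labeled graph}\label{sec:paths}

In this section we prove the combinatorial facts behind (2$'$) and (3$'$). Two of the tools are classical in automata theory: producing an idempotent by Ramsey's theorem, which goes back to B\"uchi, and passing to a minimal ideal in a monoid of relations, as in the theory of the degree of a code \cite{BPR}.

Fix a finite directed graph with vertex set $A$ and a labeling $\lambda:A\to B$. Paths are sequences of vertices. A finite path $a_0\cdots a_k$ \emph{reads} the word $\lambda(a_0)\cdots\lambda(a_{k-1})$; the last vertex is not read. A bi-infinite path $x$ reads $\lambda(x)$. For a word $w$, let
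\[
R(w)=\{(p,q)\in A\times A:\text{some path from $p$ to $q$ reads }w\}.
\]
Relations are composed from left to right, so $R(uw)=R(u)R(w)$. For a relation $g$ and $U\subseteq A$, put $Ug=\{q:(p,q)\in g\text{ for some }p\in U\}$. We write $pg$ for $\{p\}g$.

Fix also a right recurrent $y\in B^\Z$, and let $L$ be the set of its blocks. A finite path is \emph{admissible} if it reads a word of $L$. A bi-infinite path $x$ is \emph{returning} if, for all $i<j$, there is an admissible path of the form $x_{[i,j]}\,\alpha\,x_{[i,j]}$.

\begin{lem}\label{lem:marker}
There is a nonempty $v\in L$ such that $e=R(v)$ is idempotent and, whenever $vwv\in L$, some positive power of $R(vwv)$ equals $e$.
\end{lem}
\begin{proof}
Let $M$ be the finite monoid of all relations on $A$. Choose $u\in L$ for which the ideal $MR(u)M$ has the fewest elements. Then every word of $L$ containing $u$ gives the same ideal. Choose $n_1<n_2<\cdots$ so that each $y_{[n_i,n_{i+1})}$ contains $u$, and color each pair $i<j$ by $R(y_{[n_i,n_j)})$. By Ramsey's theorem there is a monochromatic triple $i<j<k$. Put $v=y_{[n_i,n_j)}$. Then $e^2=e$.

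Let $g=R(vwv)$ with $vwv\in L$. Then $g=ege$ and $e\in MgM$. Hence $e=g_1gg_2$ for some $g_1,g_2\in eMe$. The set $eMe$ is a finite monoid with identity $e$, and in a finite monoid every factor of the identity is invertible. So $g$ lies in the finite group of units of $eMe$.
\end{proof}

We call such a word $v$ a \emph{marker} for $L$. Fix one, and put $\ell=|v|$ and $\Lambda=\{Ue:U\subseteq A\}$. Let $g=R(vwv)$ with $vwv\in L$, and let $g^k=e$. Since $g=ge$ and $e$ fixes every member of $\Lambda$,
\begin{equation}\label{eq:perm}
U\mapsto Ug\ \text{ is a permutation of }\Lambda .
\end{equation}
If $U\in\Lambda$ and $U\subseteq Ug$, then $U\subseteq Ug\subseteq\dots\subseteq Ug^k=U$. Thus
\begin{equation}\label{eq:nogrowth}
U\in\Lambda\text{ and }U\subseteq Ug\quad\Longrightarrow\quad U=Ug.
\end{equation}

The next lemma says that following a returning path never reduces the set of vertices that can be reached across a later marker.

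\begin{lem}\label{lem:noloss}
Let $x$ be a returning path, let $v$ occur in $\lambda(x)$ at $n$, and let $t\le n$. Then
\[
x_tR\bigl(\lambda(x)_{[t,n+\ell)}\bigr)=x_ne .
\]
In particular, if $v$ also occurs at $t$ and $n\ge t+\ell$, then $x_ne=(x_te)R(\lambda(x)_{[t,n+\ell)})$.
\end{lem}
\begin{proof}
Put $u=\lambda(x)_{[t,n)}$. As $x$ is returning, there is an admissible path $x_{[n,n+\ell]}\,\alpha\,x_{[t,n+\ell]}$. It reads a word $vwuv\in L$, where $x_t\in x_nR(vw)$. Put $g=R(vwuv)$. Since $x_n\in x_tR(u)$, we have
\[
x_ne\subseteq x_tR(uv)\subseteq x_ng=(x_ne)g .
\]
By \eqref{eq:nogrowth} these sets are equal. The last assertion follows from $e^2=e$.
\end{proof}

\begin{lem}\label{lem:recur}
Let $x$ be a returning path that reads $y$, and let $v$ occur in $y$ at $t$. There is $N\ge t+\ell$ such that every $u\in L$ beginning with $y_{[t,N)}$ occurs in $y$ at infinitely many $n>0$ for which $x_ne=x_te$.
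\end{lem}
\begin{proof}
For $u\in L$ beginning with $v$, let $\mathcal O(u)$ be the set of $U\in\Lambda$ such that $x_ne=U$ for infinitely many $n>0$ at which $u$ occurs. The finite sets $\mathcal O(y_{[t,N)})$ decrease with $N$. Fix $N\ge t+\ell$ at which they have reached their final value $\mathcal O$.

Let $u\in L$ begin with $y_{[t,N)}$, so that $\mathcal O(u)\subseteq\mathcal O$. Choose an occurrence $n\ge t+\ell$ of $u$ so late that $x_ne\in\mathcal O(u)$, and put $g=R(y_{[t,n+\ell)})$. Whenever $y_{[t,n+|u|)}$ occurs at $k$, the word $u$ occurs at $k+n-t$, and $x_{k+n-t}e=(x_ke)g$ by Lemma \ref{lem:noloss}. Hence $\mathcal Og\subseteq\mathcal O(u)\subseteq\mathcal O$. By \eqref{eq:perm} the three sets are equal.

Finally, $(x_te)g=x_ne\in\mathcal Og$. By \eqref{eq:perm} again, $x_te\in\mathcal O=\mathcal O(u)$.
\end{proof}

\begin{prop}\label{prop:insert}
Let $x$ be a returning path that reads $y$. Let $a$ be a vertex such that, for all $0<i<j$, there is an admissible path $x_{[i,j]}\,\alpha\,a\,\beta\,x_{[i,j]}$. Then for every $m$ there is a path that reads $y$, visits $a$ at a time greater than $m$, and differs from $x$ at only finitely many times, all greater than $m$.
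\end{prop}
\begin{proof}
Let $v$ occur in $y$ at $t>0$. Put $p=x_t$, and take $N$ from Lemma \ref{lem:recur}. There is an admissible path
\[
\gamma_0\cdots\gamma_{r+\ell}=x_{[t,N]}\,\alpha\,a\,\beta\,x_{[t,t+\ell]} .
\]
Here $\gamma_0=\gamma_r=p$, and $a$ appears in $\gamma_{[\ell,r]}$. Let $u$ be the word read by $\gamma$, and put $g=R(u)$. Since $\gamma_r=p$, we have $pe\subseteq pg=(pe)g$. So $(pe)g=pe$ by \eqref{eq:nogrowth}.

By Lemma \ref{lem:recur}, $u$ occurs in $y$ at some $n>m$ with $x_ne=pe$. Lemma \ref{lem:noloss} gives $x_{n+r}e=(pe)g=pe$. Therefore
\[
\gamma_\ell\in pe=x_ne\qquad\text{and}\qquad x_{n+r+\ell}\in x_{n+r}e=\gamma_re .
\]
We can thus replace $x_{[n,n+r+\ell]}$ by a path that goes from $x_n$ to $\gamma_\ell$ reading $v$, follows $\gamma$ up to $\gamma_r$, and then goes to $x_{n+r+\ell}$ reading $v$.
\end{proof}

\section{Mutual separatedness for cores}

We now prove (3$'$), its converse, and (1$'$). The first step transfers \S\ref{sec:paths} to compact metric systems. It uses neither (E) nor (S).

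\begin{prop}\label{prop:chains}
Let $\pi:X\to Y$ be any factor map. Let $y\in Y$ be right transitive, and let $x\in\Omega(X)\cap\piinv(y)$, $\delta>0$ and $m\in\Z$.
\begin{enumerate}
\item If $x'\in\piinv(y)$ is left asymptotic to $x$, then there is a $\delta$-bridge from $x$ to $x'$ on some interval $[m,n]$.
\item Suppose that $q=x$, or that $q$ and $x$ lie in a common transitive subsystem. Then there is a $\delta$-bridge $(p_i)$ from $x$ to $x$ on some interval $[m,n]$, with $p_k=q$ for some $k>m$.
\end{enumerate}
\end{prop}
\begin{proof}
Take finite open covers $\mathcal U$ of $X$ and $\mathcal V$ of $Y$ such that $U$, $TU$ and $V$ have diameter less than $\delta/2$ for all $U\in\mathcal U$ and $V\in\mathcal V$. Define a labeled graph as follows. Its vertices are the pairs $a=(U,V)$ for which $W_a=U\cap\piinv(V)$ is nonempty. The label of $(U,V)$ is $V$. There is an edge from $a$ to $b$ when $TW_a\cap W_b\ne\emptyset$.

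Let $L$ be the set of words $V_0\cdots V_k$ over $\mathcal V$ with $\bigcap_iT^{-i}V_i\ne\emptyset$. The orbit of $y$ enters each of these countably many open sets at arbitrarily late times. By prescribing symbols on disjoint intervals, we can therefore choose $\tilde y\in\mathcal V^\Z$ such that $T^iy\in\tilde y_i$ for all $i$, and every word of $L$ occurs in $\tilde y$ infinitely often to the right. Then $\tilde y$ is right recurrent and its set of blocks is $L$. We apply \S\ref{sec:paths} to $\tilde y$, using two observations.
\begin{enumerate}
\item[(a)] If $(a_i)_{i\in\Z}$ is a path reading $\tilde y$, then any choice of points $p_i\in W_{a_i}$ is a $\delta$-chain over $y$.
\item[(b)] If $p\in X$ and $T^ip\in W_{a_i}$ for all $i$ in a finite interval, then these $a_i$ form an admissible path.
\end{enumerate}

Choose $U_i\in\mathcal U$ containing $T^ix$. Then $\tilde x_i=(U_i,\tilde y_i)$ defines a path reading $\tilde y$. For $i<j$, the set $O_{ij}=\bigcap_{k=i}^jT^{-k}W_{\tilde x_k}$ is an open neighborhood of $x$. Some orbit visits it at two times more than $j-i$ apart. Since the sets $W_a$ cover $X$, (b) shows that $\tilde x$ is returning.

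(1) For some $t$, the points $T^tx$ and $T^tx'$ lie in a common member of $\mathcal U$. So we may choose $\tilde x$, and a path $\tilde x'$ that codes $x'$ in the same way, with $\tilde x_t=\tilde x'_t$. Let the marker occur in $\tilde y$ at $n\ge\max(t,m)$. By Lemma \ref{lem:noloss},
\[
\tilde x'_{n+\ell}\in\tilde x_tR(\tilde y_{[t,n+\ell)})=\tilde x_ne .
\]
Hence some path reading $\tilde y$ agrees with $\tilde x$ up to time $n$ and with $\tilde x'$ from time $n+\ell$ on. Now apply (a).

(2) If $q=x$, let $a=\tilde x_0$. The hypothesis of Proposition \ref{prop:insert} holds because there is an admissible path $\tilde x_{[0,j]}\,\alpha\,\tilde x_{[0,j]}$. Otherwise choose $a$ with $q\in W_a$. A right transitive point of the given subsystem visits $O_{ij}$, then $W_a$, then $O_{ij}$ again, with gaps as long as we wish. So the hypothesis holds by (b). In both cases, apply (a) to the path given by Proposition \ref{prop:insert}, choosing $p_k=q$ at its visit to $a$.
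\end{proof}

\begin{thm}\label{thm:separation}
Let $\pi:X\to Y$ be of finite type. There is $\delta_0>0$ such that the following hold for every right recurrent $y\in Y$.
\begin{enumerate}
\item Let $x,x'\in\piinv(y)$ with $x\in\Omega_y$. If $d(T^tx,T^tx')<\delta_0$ for some $t\in\Z$, then $x\to x'$. In particular, points in the cores of two distinct classes over $y$ are at least $\delta_0$ apart at all times.
\item Every point of a class $C\in\C(y)$ is right asymptotic to a point of $K(C)$.
\item The set $\C(y)$ is finite, and every core is nonempty and compact.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\delta_0$ be given by (S) for $\eps=c$. We may assume that $Y=\omega(y)$.

(1) Follow the orbit of $x$ before time $t$, and that of $x'$ from time $t$ on. This is a $\delta_0$-chain over $y$, so it is $c$-traced by some $z\in\piinv(y)$. By Lemma \ref{lem:basic}(1), $z$ is left asymptotic to $x$ and right asymptotic to $x'$. Proposition \ref{prop:chains}(1) and Lemma \ref{lem:basic} give $x\to z\sim x'$.

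(2) Let $x\in C$. We first find a point of $K(C)$ by the idempotent argument of Auslander and Ellis; see \cite[Chapter 8]{Fur}. Let $E$ be the set of cluster points $f$ of the sequence $(T^n)_{n\ge1}$ in $X^X$ that map $\piinv(y)$ into itself. It is nonempty because $y$ is right recurrent. It is a compact semigroup in which each map $h\mapsto h\circ f$ is continuous, so by the Ellis--Numakura lemma it contains an idempotent $f$. Put $x^*=f(x)$. Then $x^*\in\omega(x)\cap\piinv(y)$. Also $f(x^*)=f(x)$, which gives $\liminf_{n\to+\infty}d(T^nx,T^nx^*)=0$. Hence $x^*\in K(C)$.

Since $x^*\to x$, some $z\in\piinv(y)$ is left asymptotic to $x^*$ and right asymptotic to $x$. Then $z\sim x\sim x^*$, and Lemma \ref{lem:omega} gives $z\in K(C)$.

(3) By (1) and (2), the cores partition the compact set $\Omega_y\cap\piinv(y)$ into nonempty relatively open sets.
\end{proof}

\begin{rem}
Suppose that $X$ is a one-step shift of finite type and $\pi$ is a one-block code. If $x_t=x'_t$, the point $z$ in the proof of (1) is obtained by splicing $x$ and $x'$ at $t$. So distinct cores are mutually separated in the sense of \cite{AHJ}: their points differ in every coordinate.
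\end{rem}

\begin{cor}\label{cor:notransition}
Let $\pi$ be of finite type and let $y$ be right recurrent, with $\piinv(y)\subseteq\Omega_y$. Then the classes over $y$ are compact, distinct classes are at least $\delta_0$ apart at all times, and there is no transition between distinct classes. This applies whenever $\Omega(X)=X$ and $y$ is right transitive.
\end{cor}
\begin{proof}
Every class equals its core, which gives the first two claims. If $x\to x'$, some $z$ in the fiber is left asymptotic to $x$ and right asymptotic to $x'$. Separation then forces $x\sim z\sim x'$.
\end{proof}

Over doubly recurrent points the hypothesis of this corollary is also necessary.

\begin{thm}\label{thm:converse}
Let $\pi$ be of finite type and let $y$ be doubly recurrent. The following are equivalent:
\begin{enumerate}
\item $\piinv(y)\subseteq\Omega_y$.
\item Distinct classes over $y$ are at least $\delta_0$ apart at all times.
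\item There is no transition between distinct classes over $y$.
\end{enumerate}
\end{thm}
\begin{proof}
The preceding proof shows that (1) implies (2) and that (2) implies (3). Assume (3), and let $x\in\piinv(y)$. By uniform continuity, $\pi$ is also of finite type for $T^{-1}$. Both limit sets of $y$ equal its orbit closure, so $\Omega_y$ is the same for $T$ and $T^{-1}$. By Theorem \ref{thm:separation}(2) for $T^{-1}$, the point $x$ is left asymptotic to some $x^-\in\Omega_y\cap\piinv(y)$. Theorem \ref{thm:separation}(1) for $T$ gives $x^-\to x$. Then (3) gives $x\to x^-$, and $x\in\Omega_y$ by Lemma \ref{lem:omega}.
\end{proof}

For factor triples, the assertions about the number of classes in the next theorem follow from \cite{AQ}.

\begin{thm}\label{thm:count}
Let $\pi$ be of finite type, let $y$ be right recurrent, and let $y'\in\omega(y)$. Then $|\C(y')|\ge|\C(y)|$. If $\omega(y')=\omega(y)$, then the partially ordered sets $\C(y)$ and $\C(y')$ are isomorphic.
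\end{thm}
\begin{proof}
Choose a point $x_C$ in each $C\in\C(y)$. Take $n_k\to\infty$ such that $T^{n_k}y\to y'$ and each sequence $T^{n_k}x_C$ has a limit $x'_C$. Suppose that there is a transition from $x'_C$ to $x'_D$. For each $\delta$ there is then a $\delta$-bridge between them on some $[0,n]$. By stability, for all large $k$ there is a $\delta$-bridge from $x_C$ to $x_D$ on $[n_k,n_k+n]$. Hence $C\to D$.

Sending $C$ to the class of $x'_C$ therefore defines an injection $\phi:\C(y)\to\C(y')$ such that $\phi C\to\phi D$ implies $C\to D$. If $\omega(y')=\omega(y)$, there is also such an injection in the other direction. The two finite orders then have the same number of elements and the same number of related pairs, so $\phi$ is an isomorphism.
\end{proof}

\section{Right transitive points are residual in each core}

Property (2) provides a right transitive point of $X$ in each class. Over a general recurrent point, different classes may belong to different transitive pieces of $X$. In this section we identify these pieces and prove (2$'$). For a class $C$ over a right recurrent point, put
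\[
Z_C=\bigcap_{N\ge0}\overline{\bigcup_{n\ge N}T^nK(C)} .
\]
This is a subsystem, and it contains $\omega(z)$ for every $z\in K(C)$.

\begin{thm}\label{thm:transitive}
Let $\pi$ be of finite type, let $y$ be right recurrent, and let $C\in\C(y)$.
\begin{enumerate}
\item $Z_C$ contains $K(C)$ and every transitive subsystem of $\piinv(\omega(y))$ that meets $C$.
\item The set $\{z\in K(C):\omega(z)=Z_C\}$ is a dense $G_\delta$ subset of $K(C)$.
\end{enumerate}
In particular, $Z_C$ is the largest transitive subsystem of $\piinv(\omega(y))$ that meets $C$.
\end{thm}
\begin{proof}
We may assume that $Y=\omega(y)$. Put $K=K(C)$. If $x\in K$ and $z\in\piinv(y)$ $c$-traces a bridge from $x$ to $x$, then $z$ is left and right asymptotic to $x$. So $z\in K$ by Lemma \ref{lem:omega}. We use this in both parts.

(1) Transitive subsystems lie in $\Omega(X)$, so one that meets $C$ also meets $K$. It is therefore enough to show that $q\in Z_C$ whenever $x\in K$ and $q$ are as in Proposition \ref{prop:chains}(2). Let $\eps\le c$ and $m$ be given. Tracing a bridge provided by that proposition, we get $z\in K$ and $k>m$ with $d(T^kz,q)\le\eps$. Hence $q\in Z_C$.

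(2) Fix $x\in K$, $q\in Z_C$, $m\ge0$ and $\eps\le c$, and take $\delta$ from (S). For $n>m$, let $K_n$ be the set of $x'\in K$ for which there is a $\delta$-bridge from $x$ to $x'$ on $[m,n]$. These sets increase with $n$ and cover $K$. By stability they are open in $K$. Since $K$ is compact, $K_n=K$ for some $n$.

By the definition of $Z_C$, there are $x'\in K$ and $k>n$ with $d(T^kx',q)<\eps$. Follow a $\delta$-bridge from $x$ to $x'$ on $[m,n]$, and then a $\delta$-bridge from $x'$ to $x$ on an interval starting at $k$. Tracing the result gives $z\in K$ with $d(z,x)\le\eps$ and $d(T^kz,q)<2\eps$.

It follows that, for each open set $W$ meeting $Z_C$ and each $m$, the set
\[
\{z\in K:T^kz\in W\text{ for some }k>m\}
\]
is open and dense in $K$. Intersect these sets over all $m$ and over all such $W$ in a countable base, and apply Baire's theorem.
\end{proof}

\begin{cor}\label{cor:spectral}
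Let $\pi:X\to Y$ be of finite type with $Y$ transitive. Then $X$ has finitely many maximal transitive subsystems that map onto $Y$, and every transitive subsystem that maps onto $Y$ lies in one of them. Each nonwandering point of $X$ with right transitive image belongs to exactly one of them.
\end{cor}
\begin{proof}
Let $y$ be any right transitive point. For $C\in\C(y)$, the image of $Z_C$ contains $y$, so it equals $Y$. Any subsystem that maps onto $Y$ meets a class over $y$. By Theorem \ref{thm:transitive}, the maximal subsystems in question are therefore exactly the sets $Z_C$. A nonwandering point of $C$ lies in $Z_C$. If it also lies in $Z_D$, then $Z_D\subseteq Z_C$, and maximality gives equality.
\end{proof}

\section{Generic points in transition classes}

We now prescribe the statistics of an orbit as well as its limit set. Throughout this section $(X,Y,\pi)$ is a factor triple, possibly reducible. We recode it so that $X$ is one-step with alphabet $A$ and $\pi$ is one-block. We fix an ergodic measure $\nu$ on $Y$, with support $Y_\nu$. A \emph{lift} of $\nu$ is an invariant probability measure $\mu$ on $X$ with $\pi\mu=\nu$. A point $x$ is \emph{generic} for $\mu$ if $\frac1n\sum_{i=0}^{n-1}\delta_{T^ix}\to\mu$, and $G_\mu$ is the set of such points.

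Let $[u]$ be the cylinder of points that show $u$ starting at coordinate $0$. The \emph{Bowen entropy} $h_B(E)$ of a set $E\subseteq X$ is the infimum of those $s\ge0$ such that, for every $N$, the set $E$ has a countable cover by cylinders $[u_i]$ with $|u_i|\ge N$ and $\sum_i\exp(-s|u_i|)\le1$. We use the two standard mass distribution estimates, for a finite measure $\rho$.
\begin{enumerate}
\item[(B1)] If $\rho(E)>0$ and $\rho[u]\le\exp(-s|u|)$ for all long $u$, then $h_B(E)\ge s$.
\item[(B2)] If $\limsup_n-\frac1n\log\rho[z_{[0,n)}]\le s$ for all $z\in E$, then $h_B(E)\le s$.
\end{enumerate}
Bowen \cite{Bow} proved that $h_B(G_\mu)=h(\mu)$ for ergodic $\mu$. Under specification this holds for all invariant $\mu$ \cite{PS,FLP}. We prove a version of this formula inside a single transition class. For the related problem of lifting generic points to joinings, see \cite{DW}.

The subshift $Y_\nu$ is transitive. So \S\ref{sec:paths} applies to the graph of $X$, labeled by $\pi$, with $L$ the language of $Y_\nu$. Fix a marker $v$ for $L$, and let $e$ and $\ell$ be as before. Note that $\nu[v]>0$, and that every point of $\Omega(\piinv(Y_\nu))$ is a returning path. Define a sliding block code $\kappa$ on $X$ by
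\[
\kappa(x)_n=\begin{cases}(\pi(x)_n,\ x_ne)&\text{if $v$ occurs in $\pi(x)$ at $n$,}\\ (\pi(x)_n,\ *)&\text{otherwise.}\end{cases}
\]
Coordinates of the first kind are called \emph{marked}. This code is modeled on Yoo's class degree factor \cite{YooDec}, which records routings through a minimal transition block when $X$ is irreducible.

\begin{lem}\label{lem:kappa}
Let $y$ be right transitive in $Y_\nu$, and let $x,x'\in\Omega_y\cap\piinv(y)$. Then $x\sim x'$ if and only if $\kappa(x)=\kappa(x')$. Moreover, $h(\kappa\mu)=h(\nu)$ for every lift $\mu$ of $\nu$.
\end{lem}
\begin{proof}
If $\kappa(x)=\kappa(x')$, then $x'_{n+\ell}\in x'_ne=x_ne$ at every marked $n$. So $x\to x'$, and by symmetry $x\sim x'$.

Conversely, let $x\sim x'$ and let $t$ be marked. For every large marked $n$, some path from $x_t$ to $x'_n$ reads $y_{[t,n)}$. Put $g=R(y_{[t,n+\ell)})$. Lemma \ref{lem:noloss} gives $x'_ne\subseteq x_tg=x_ne$, and equality holds by symmetry. By the same lemma $(x_te)g=(x'_te)g$, so $x_te=x'_te$ by \eqref{eq:perm}.

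Every lift $\mu$ is carried by $\Omega(\piinv(Y_\nu))$, and $\nu$-almost every point is right transitive in $Y_\nu$. By the first part and Theorem \ref{thm:count}, the projection $\kappa(X)\to Y$ is boundedly finite-to-one on a set of full $\kappa\mu$-measure. It therefore preserves the entropy of $\kappa\mu$.
\end{proof}

For a class $C$ over such a point $y$, let $s_C$ be the common value of $\kappa$ on $K(C)$.

\begin{lem}\label{lem:upper}
For every $y\in Y$ and every lift $\mu$ of $\nu$, we have $h_B(G_\mu\cap\piinv(y))\le h(\mu)-h(\nu)$.
\end{lem}
\begin{proof}
Fix $k$, and let $H_k$ be the conditional entropy of $x_{[0,k)}$ given $\pi(x)_{[0,k)}$ under $\mu$. For a $k$-block $w$ of $Y$, let $q(\cdot\,|\,w)$ be the average of the uniform distribution on $A^k$ and the conditional distribution of $x_{[0,k)}$ given $w$. If $\nu[w]=0$, let it be uniform. Then $q>0$, and the $\mu$-mean of $-\log q$ is at most $H_k+\log2$.

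For $0\le r<k$, define a product measure $\rho_r$ on one-sided sequences over $A$. The first $r$ symbols are uniform, and the block on each interval $I=[r+ik,r+(i+1)k)$, $i\ge0$, has law $q(\cdot\,|\,y_I)$. Put $\rho=\frac1k\sum_r\rho_r$. For $z\in G_\mu\cap\piinv(y)$, concavity of the logarithm gives
\[
-\log\rho[z_{[0,n)}]\le-\frac1k\sum_{i=0}^{n-1}\log q\bigl(z_{[i,i+k)}\,\big|\,y_{[i,i+k)}\bigr)+O(1)\le n\,\frac{H_k+\log2}{k}+o(n).
\]
Apply (B2) and let $k\to\infty$, noting that $H_k/k\to h(\mu)-h(\nu)$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\mu$ be a lift of $\nu$, and let $x\in X$ be such that $\kappa(x)$ is generic for $\kappa\mu$. Let $E$ be the set of $z\in G_\mu$ that are left asymptotic to $x$ and satisfy $z\sim x$ and $\omega(z)\supseteq\omega(x)$. Then $E\ne\emptyset$ and $h_B(E)\ge h(\mu)-h(\nu)$.
\end{prop}
\begin{proof}
Put $s=\kappa(x)$ and $h=h(\mu)-h(\nu)$. We resample long blocks of $x$ according to $\mu$ conditioned on $s$, and join them to $x$ at markers.

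\emph{Step 1: sampling.} Let $P_k$ be the joint law of $(\kappa(\zeta)_{[0,k)},\zeta_{[0,k)})$ when $\zeta$ has law $\mu$. Write $P_k(a)$ for its first marginal and $P_k(u\,|\,a)$ for the conditional law. Since $s$ is generic, we can choose integers $t_k\ge k^4$ such that $t_{k+1}\ge2t_k$, $k^2$ divides $t_{k+1}-t_k$, and
\begin{equation}\label{eq:freq}
\sum_a\Bigl|\tfrac1n\#\{0\le i<n:s_{[i,i+k)}=a\}-P_k(a)\Bigr|\le\frac1k\qquad\text{for all }n\ge t_k .
\end{equation}
Cut $[t_k,t_{k+1})$ into \emph{cells} of length $k^2$. In each cell $[j,j+k^2)$, independently choose a uniform offset $r\in\{0,\dots,k-1\}$. The intervals
\[
[j+r+ik,\ j+r+(i+1)k),\qquad0\le i\le k-2,
\]
are the \emph{slots} of the cell. A slot $I$ is \emph{good} if $P_k(s_I)>0$. Given the offsets, draw a block $\xi_I$ with law $P_k(\cdot\,|\,s_I)$ independently on each good slot. Put $\xi_i=x_i$ at all other coordinates. The sequence $\xi$ need not belong to $X$.

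\emph{Step 2: a law of large numbers.} Let $f_k$ be functions on the supports of the $P_k$, with $0\le f_k\le\Gamma k$ for a constant $\Gamma$. Suppose that $\theta_k=\frac1k\int f_k\,dP_k$ tends to $\theta$. Let $S_n$ be the sum of $f_{|I|}(s_I,\xi_I)$ over the good slots $I\subseteq[0,n)$. We claim that
\begin{equation}\label{eq:lln}
S_n/n\to\theta\quad\text{almost surely.}
\end{equation}
Since $S_n$ is nondecreasing and the ratio of consecutive cell endpoints tends to $1$, we may let $n$ run over cell endpoints. The contributions of distinct cells are independent. A cell of length $k^2$ contributes at most $\Gamma k^2$, and
\[
\sum_k\sum_{j\ge1}\frac{k^4}{(t_k+jk^2)^2}\le\sum_k\frac{k^2}{t_k}<\infty .
\]
So Kolmogorov's strong law gives $(S_n-\mathbb ES_n)/n\to0$ almost surely.

Put $F_k(a)=\sum_uP_k(u\,|\,a)f_k(a,u)$ if $P_k(a)>0$, and $F_k(a)=0$ otherwise. Each coordinate of a cell, apart from the last $k$, begins a slot with probability $1/k$. The mean contribution of the cell is therefore $\frac1k\sum_iF_k(s_{[i,i+k)})+O(k)$, where $i$ runs over the cell. Applying \eqref{eq:freq} at $n$ and at $t_k$, we get
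\[
\mathbb E(S_n-S_{t_k})=(n-t_k)\theta_k+O(n/k)\qquad(t_k\le n\le t_{k+1}),
\]
with a constant that depends only on $\Gamma$. Since $t_{j+1}\ge2t_j$, we have $\sum_{j<k}t_{j+1}/j=o(t_k)$. Adding the estimates gives $\mathbb ES_n=\theta n+o(n)$, which proves \eqref{eq:lln}.

\emph{Step 3: joining.} Let $I$ be a good slot. Among its marked coordinates $i$ with $i+\ell\in I$, let $i_1$ be the first and $i_2$ the last. If they exist and $i_1+\ell\le i_2$, call $[i_1+\ell,i_2]$ the \emph{kept part} of $I$. Otherwise the kept part is empty.

The block $\xi_I$ is the restriction of a point of $X$ whose $\kappa$-image agrees with $s$ on $I$. Hence it is a path with the same labels as $x_I$. When the kept part is nonempty, we also have
\[
\xi_{i_1+\ell}\in\xi_{i_1}e=x_{i_1}e\qquad\text{and}\qquad x_{i_2+\ell}\in x_{i_2}e=\xi_{i_2}e .
\]
So $x_{[i_1,i_2+\ell]}$ can be replaced by a path with the same endpoints and labels that agrees with $\xi$ on the kept part. Do this in every such slot, using a fixed rule for the connecting paths. We obtain a point $z=z(\xi)\in X$ with $\pi z=\pi x$. It agrees with $x$ before $t_1$ and at the first coordinate of every cell. So it is left asymptotic to $x$, and $z\sim x$.

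\emph{Step 4: three applications of \eqref{eq:lln}.}
\begin{enumerate}
\item[(i)] Let $f_k(a,u)$ be the size of the kept part, which depends only on $a$. As $\nu$ is ergodic and $\nu[v]>0$, the probability that a given interval of length $\lfloor\eps k\rfloor$ contains a marked coordinate tends to $1$, for each $\eps>0$. So $\theta=1$.
\item[(ii)] Let $f_k(a,u)$ be the number of occurrences in $u$ of a fixed block $w$. Then $\theta=\mu[w]$.
\item[(iii)] Let $f_k(a,u)=\min\{-\log P_k(u\,|\,a),\ k\log|A|\}$. The truncation lowers the mean by at most $1$, since $p\log(|A|^{-k}/p)\le|A|^{-k}$ for all $p>0$. So $\theta=h(\mu)-h(\kappa\mu)$, which is $h$ by Lemma \ref{lem:kappa}.
\end{enumerate}
By Fubini's theorem, we can fix the offsets so that these countably many limits hold for almost every $\xi$. Let $Q$ be the resulting law of $\xi$. The kept parts are now fixed. By (i), their complement $J$ in $[0,\infty)$ has density zero.

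Next select infinitely many occurrences in $x_{[0,\infty)}$ of each block of $\omega(x)$, so sparsely that the union of the cells meeting them has density zero. Reset $z$ to equal $x$ on these cells, and add the cells to $J$. The conclusions of Step 3 still hold, and now $\omega(z)\supseteq\omega(x)$. Since $z$ agrees with $\xi$ outside $J$, (ii) shows that $z\in G_\mu$. Thus $z(\xi)\in E$ for $Q$-almost every $\xi$.

\emph{Step 5: entropy.} Let $\eps>0$. By (iii) and independence of the slots, there are $n_0$ and a set $D$ with $Q(D)>0$ such that $Q[\xi_{[0,n)}]\le\exp(-n(h-\eps))$ for all $\xi\in D$ and $n\ge n_0$. Let $\rho$ be the image of $Q|_D$ under $\xi\mapsto z(\xi)$. The block $z_{[0,n)}$ determines $\xi_{[0,n)}$ outside $J$. Hence, for large $n$ and every $u$ of length $n$,
\[
\rho[u]\le|A|^{|J\cap[0,n)|}\exp(-n(h-\eps))\le\exp(-n(h-2\eps)).
\]
By (B1), $h_B(E)\ge h-2\eps$.
\end{proof}

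\begin{thm}\label{thm:generic}
Let $\mu$ be a lift of $\nu$, let $y$ be any $\nu$-generic point, and let $C\in\C(y)$.
\begin{enumerate}
\item Either $C\cap G_\mu$ is empty, or $h_B(C\cap G_\mu)=h(\mu)-h(\nu)$.
\item Suppose that $y\in Y_\nu$. Then $C\cap G_\mu\neq\emptyset$ if and only if $s_C$ is generic for $\kappa\mu$. In that case the smaller set $\{z\in K(C)\cap G_\mu:\omega(z)=Z_C\}$ is nonempty and has Bowen entropy $h(\mu)-h(\nu)$.
\item If all lifts of $\nu$ have the same image under $\kappa$, then $C\cap G_\mu\ne\emptyset$.
\end{enumerate}
\end{thm}
\begin{proof}
The upper bounds come from Lemma \ref{lem:upper}.

(1) If $x\in C\cap G_\mu$, then $\kappa(x)$ is generic for $\kappa\mu$, and Proposition \ref{prop:lower} applies.

(2) Here $y$ is right transitive in $Y_\nu$. By Theorem \ref{thm:separation}(2), $\kappa(x)$ is right asymptotic to $s_C$ for every $x\in C$. So the condition is necessary. If it holds, use Theorem \ref{thm:transitive} to choose $x\in K(C)$ with $\omega(x)=Z_C$, and apply Proposition \ref{prop:lower}. By Lemma \ref{lem:omega}, each $z\in E$ lies in $K(C)$. Hence $Z_C=\omega(x)\subseteq\omega(z)\subseteq Z_C$.

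(3) Let $x\in C$. Every limit of the empirical measures of $x$ is a lift of $\nu$. So $\kappa(x)$ is generic for $\kappa\mu$, and Proposition \ref{prop:lower} applies.
\end{proof}

\section{Applications and examples}

We first record the form that properties (1)--(3) of the introduction take for hyperbolic systems.

\begin{cor}\label{cor:smale}
Let $X$ be transitive and expansive with shadowing, for example a transitive Anosov diffeomorphism or a basic set. Let $\pi$ be a factor map from $X$ onto an expansive system $Y$, and let $y\in Y$ be right transitive.
\begin{enumerate}
\item $|\C(y)|=\min_{y'\in Y}|\C(y')|<\infty$.
\item The right transitive points of $X$ form a dense $G_\delta$ subset of each class over $y$.
\item The classes over $y$ are compact and are separated at all times by a constant independent of $y$. There is no transition between distinct classes.
\end{enumerate}
\end{cor}
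\begin{proof}
The map $\pi$ is of finite type by Lemma \ref{lem:examples}. We have $\Omega_y=X$, and $Z_C=X$ for each class $C$ by Theorem \ref{thm:transitive}(1). Now apply Theorems \ref{thm:separation}, \ref{thm:count} and \ref{thm:transitive} and Corollary \ref{cor:notransition}.
\end{proof}

Next we return to \cite[Question 6.6]{AHJ}. A \emph{measure of relative maximal entropy} over $\nu$ is a lift of $\nu$ of largest entropy. One exists because entropy is upper semicontinuous.

\begin{cor}\label{cor:question}
Let $(X,Y,\pi)$ be an irreducible factor triple and let $\nu$ be a fully supported ergodic measure on $Y$. The following are equivalent:
\begin{enumerate}
\item Every class over every $\nu$-generic point contains a generic point for some measure of relative maximal entropy over $\nu$.
\item All lifts of $\nu$ have the same image under $\kappa$.
\item For every lift $\mu$ of $\nu$ and every class $C$ over a $\nu$-generic point, the right transitive $\mu$-generic points of $C$ form a nonempty set of Bowen entropy $h(\mu)-h(\nu)$.
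\end{enumerate}
These conditions hold if $c_\pi=1$. They hold for every $\pi$ if $\nu$ is the equilibrium state of a H\"older function on $Y$.
\end{cor}
\begin{proof}
Every $\nu$-generic point is right transitive, so $K(C)=C$ and $Z_C=X$ for each class $C$ over it. Thus (2) implies (3) by Theorem \ref{thm:generic}. Clearly (3) implies (1).

Suppose that (2) fails. By ergodic decomposition, there are ergodic lifts $\mu_1,\mu_2$ with $\kappa\mu_1\ne\kappa\mu_2$. Choose a generic point for each. Build $x\in X$ whose right half consists alternately of initial blocks of these two points, joined by paths of bounded length. Let the lengths grow so fast that all that precedes a block is asymptotically negligible compared with it. Both points project to $\nu$-generic points, so $\pi x$ is $\nu$-generic. But the empirical measures of $\kappa(x)$ accumulate at both $\kappa\mu_1$ and $\kappa\mu_2$. By Theorem \ref{thm:generic}(2), the class of $x$ contains no generic point for any lift. So (1) fails.

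By Lemma \ref{lem:kappa}, the projection from the irreducible sofic shift $\kappa(X)$ onto $Y$ has exactly $c_\pi$ points over each right transitive point. If $c_\pi=1$, this gives (2). For the last claim we use three facts from \cite[\S\S3--4]{YooDec}, the third of which extends a theorem of Tuncel. A H\"older function on an irreducible sofic shift has a unique equilibrium state, which is ergodic and fully supported. A factor code between irreducible sofic shifts is finite-to-one if it has a finite fiber over some doubly transitive point. Under such a code, the equilibrium state of a H\"older function has exactly one invariant lift. Applied to $\kappa(X)\to Y$, these facts give (2).
\end{proof}

The following two examples show that cores cannot be replaced by classes in Theorem \ref{thm:separation}, and that expansivity of $Y$ cannot be omitted from Corollary \ref{cor:smale}.

\begin{ex}
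In the irreducible factor triple of \cite[Example 4.8(2)]{AHJ}, the fiber over the fixed point $0^\infty$ consists of two fixed points $a^\infty$ and $d^\infty$ and the orbit of $a^\infty bd^\infty$. One class is $\{a^\infty\}$, and the other is the rest of the fiber. The cores are $\{a^\infty\}$ and $\{d^\infty\}$. The second class is neither closed nor separated from the first. The pair $x=a^\infty$, $x'=a^\infty bd^\infty$ also shows that $x\to x'$ cannot be improved to $x\sim x'$ in Theorem \ref{thm:separation}(1).
\end{ex}

\begin{ex}
Let $X=\{0,1\}^\Z$, and let $\bar z$ be the point obtained from $z$ by exchanging the two symbols. Fix a right transitive $x$. Let $x'$ agree with $x$ at negative coordinates and with $\bar x$ elsewhere, and put $F=\{x,\bar x,x',\overline{x'}\}$. The sets $T^nF$ are pairwise disjoint, since $x$ is not eventually periodic. Partition $X$ into these sets and the remaining pairs $\{z,\bar z\}$.

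On each half-line, any two points $p,q\in F$ are equal or complementary. So every limit of $(T^np,T^nq)$ as $|n|\to\infty$ has the form $(z,z)$ or $(z,\bar z)$. The partition therefore defines a closed invariant equivalence relation, and the quotient map $\pi:X\to Y$ is a factor map onto a compact metrizable system. It satisfies (E), and $F$ is the fiber over a right transitive point. The points $x$ and $x'$ are left asymptotic. However, $x$ is the only point of $F$ that agrees with $x$ on $(-\infty,0]$, so there is no transition from $x$ to $x'$. Thus separation fails without (S).
\end{ex}

When $\nu$ does not have full support, a right transitive $\nu$-generic point lies outside $Y_\nu$. For such points Theorem \ref{thm:generic} still gives the entropy formula, but its part (3) is only a sufficient condition for a positive answer to the question of \cite{AHJ}. We leave the following open.

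\begin{que}
Let $(X,Y,\pi)$ be an irreducible factor triple and let $\nu$ be an ergodic measure on $Y$ without full support. Which lifts of $\nu$ have a generic point in every class over every right transitive $\nu$-generic point?
\end{que}

\end{document}
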